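\documentclass{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{braket}
\usepackage{algorithm}
\usepackage{algpseudocode}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Oh}{\mathcal{O}}

\begin{document}

\title{A Quantum Sparse Matrix Equation Solver of Linear Gate Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum solvers for matrix equations are usually assessed by the number of queries they make to the matrix, but a circuit for an explicitly given matrix must pay for every query in gates.
Consider a matrix with $N$ unknowns, condition number $\kappa$, and $N_{nz}$ nonzero elements, of which up to $d$ share a row or column.
Even if a query is charged only $\Oh(N_{nz})$ gates, the query-optimal solvers give a bound of $\Oh(\kappa\sqrt{d}\,N_{nz}\log(1/\epsilon))$ gates at precision $\epsilon$.
In this work, we replace the queries by a walk operator made of reflections, one for each row in a randomly ordered list.
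The resulting circuit applies the inverse to an unknown input state with $\Oh(\kappa N_{nz}\log(1/\epsilon))$ gates, whatever the sparsity pattern, using $\Oh(N^{\delta}+\log\kappa)$ qubits for any fixed $\delta>0$.
With only logarithmically many qubits, the count grows by a factor of $\log N/\log\log N$.
The factor $\kappa$ can be reduced further when the typical row norm is small compared with the spectral norm.
We also prove a matching lower bound for well-conditioned systems, so that their worst-case gate complexity at fixed precision is $\Theta(N_{nz})$.
This improves the $\Oh(N_{nz}\log N)$ bound stated by Phillips and Okhmatovski.
\end{abstract}

\section{Introduction}\label{sec:intro}
Discretized models of physical systems lead to large sparse matrix equations, and on an irregular mesh the matrix is available only as a list of nonzero elements.
The Harrow/Hassidim/Lloyd (HHL) algorithm \cite{HHL} and its successors hold the solution in a register of logarithmic size, but they assume an oracle for the matrix.
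A list must be converted into gates before it can serve as an oracle, and the relevant cost is then the size of the complete circuit.

We begin by fixing the problem.
Let $A$ be a complex $N\times N$ matrix, $N\ge4$, with $N_{nz}$ nonzero elements, scaled so that
\begin{equation}\label{eq:scale}
    \|A\|\le1\le\|A\|_F,\qquad \|A^{-1}\|\le\kappa .
\end{equation}
Here $\|\cdot\|$ is the spectral or Euclidean norm, $\|\cdot\|_F$ is the Frobenius norm, and $\kappa$ is known.
Circuits consist of CNOT gates and arbitrary single-qubit gates.
The \emph{block} of a circuit is the matrix $X$ for which
\begin{equation}
    \ket{b}\ket{0\dots0}\longmapsto \left(X\ket{b}\right)\ket{0\dots0}+\ket{\text{failure}},
\end{equation}
where the ancillas of the last term are orthogonal to $\ket{0\dots0}$.
We seek $X\approx A^{-1}/(4\kappa)$.
Since $\|X\|\le1$, this scale is within a constant factor of the best possible.
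The circuit may depend on $A$, but not on $\ket{b}$.

Phillips and Okhmatovski \cite{PO} gave an explicit circuit for this task by running HHL with a quantum walk operator.
They state a complexity of $\Oh(N_{nz}\log N)$ for well-conditioned systems at constant precision.
That count assumes a constant number of walk steps.
However, their walk encodes the eigenvalues divided by at least $N\max_{j,k}|A_{jk}|$, so phase estimation needs $\Omega(N)$ steps even for a diagonal matrix with elements $1/2$ and $1$.
We improve on the bound as they state it.

The query complexity of the problem has since been settled.
Given a circuit with block $A$, a normalized solution can be prepared with $\Oh(\kappa\log(1/\epsilon))$ calls \cite{Costa}.
For a matrix with at most $d$ nonzero elements per row and column, $\Theta(\kappa\sqrt d\log(1/\epsilon))$ queries to the elements and their positions are necessary and sufficient \cite{BHK,BRSL1,Patel}.
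For an unstructured matrix, each query is a table lookup \cite{ZY,LiT}.
Even charging only $\Oh(N_{nz})$ gates per lookup, these results give
\begin{equation}\label{eq:prior}
    \Oh\left(\kappa\sqrt d\,N_{nz}\log(1/\epsilon)\right)
\end{equation}
gates.
Direct encodings such as \cite{Yang} meet the same obstacle, as they divide $A$ by a sum of absolute values of elements, which can exceed $\|A\|$ by a factor of $\sqrt d$ or more.

Our procedure removes the factor $\sqrt d$, incurs no factor of $\log N$, and can also reduce $\kappa$.
Let $j$ run over all rows and columns of $A$, and let the $j$-th have $d_j$ nonzero elements and Euclidean norm $h_j$.
Define
\begin{equation}\label{eq:rho}
    \rho^2=\frac{\sum_j d_jh_j^2}{\sum_j d_j},\qquad \kappa_*=\kappa\rho\ln(e/\rho).
\end{equation}
As $\rho\le1$, we always have $\kappa_*\le\kappa$.
Our main result is the following.

\emph{For any $2^{-N}\le\epsilon\le1/2$ and $\log N\le Q\le N$, a randomized classical procedure produces a circuit on $\Oh(Q+\log\kappa)$ qubits with}
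\begin{equation}\label{eq:main}
    \Oh\left(\kappa_*N_{nz}\,\frac{\log N}{\log Q}\,\log\frac1\epsilon\right)
\end{equation}
\emph{gates, whose block satisfies, for every unit vector $\ket{b}$,}
\begin{equation}\label{eq:guarantee}
    \E\left\|X\ket{b}-\frac{A^{-1}\ket{b}}{4\kappa}\right\|^2\le\epsilon^2 .
\end{equation}

The expectation is over the classical random choices, and the gate bound holds for all of them.
Logarithms are binary unless written $\ln$.
For $Q=N^\delta$ and constant $\kappa$ and $\epsilon$, the count is $\Oh(N_{nz})$, which section \ref{ssec:lower} shows to be optimal.
When all rows and columns have $\sqrt N$ nonzero elements, for example, this is $\Oh(N^{3/2})$, against $\Oh(N^{7/4})$ from (\ref{eq:prior}).
Section \ref{ssec:fixed} obtains the bound (\ref{eq:main}), with $\kappa$ in place of $\kappa_*$, for a fixed circuit with a spectral-norm guarantee and for the preparation of a normalized solution.

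The walk operator comes from the Kaczmarz method, which treats one row at a time.
Earlier quantum versions \cite{SX,Nghiem} reproduce the classical iterates step by step, and a classical variant based on reflections appears in \cite{Shao}.
We instead use a whole pass over the rows as one walk step.
For rows and columns of equal sparsity, our number of row operations matches that of the accelerated classical method of \cite{LS} up to the factor $\ln(e/\rho)$.
Our analysis uses the standard convergence argument for randomized coordinate descent \cite{LL}, and the observation of Oswald and Zhou \cite{OZ} that reordering controls the triangular part of a Gram matrix.
Solving an equation by projecting onto a kernel follows \cite{LT,Dalzell}.

Two recent developments for dense unitaries are also related.
References \cite{Liu,BRSL2} use ordered products to add matrix pieces without a loss of normalization, together with changes of basis which do not preserve sparsity.
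The oscillator encoding of \cite{NSY} reduces a unitary to classical arithmetic on a stored vector.
It could plausibly be paired with a classical sparse solver, but it requires a multi-qubit register for each unknown.

\section{The Projection Algorithm}\label{sec:proj}
We first reduce inversion to projection onto the kernel of a sparse matrix.
Until section \ref{sec:arbitrary}, $A$ is Hermitian and $N$ is a power of two, and the sums in (\ref{eq:rho}) are taken over rows only.
We drop the ket notation for vectors that need not be normalized.

\subsection{Initialization}
By (\ref{eq:scale}), we have $1/\kappa\le h_j\le1$ and $\sum_jh_j^2\ge1$.
Hence
\begin{equation}\label{eq:rhorange}
    \max\left(1/\kappa,\,1/N\right)\le\rho\le1 .
\end{equation}
Set $\beta=1/(2\kappa)$.
For a complex number $\omega$ with $|\omega|=1$, define
\begin{equation}
    B_0=\frac{2}{\sqrt5}\begin{bmatrix}A&-\beta I\end{bmatrix},\qquad
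    E_\omega=\frac12\begin{bmatrix}I&I\\ \omega I&\bar\omega I\end{bmatrix}.
\end{equation}
Since $\beta\le h_j/2\le1/2$, we have $\|B_0\|\le1$, and row $j$ of $B_0$ has norm at most $h_j$.
The product of these matrices is
\begin{equation}\label{eq:BE}
    B_0E_\omega=\frac1{\sqrt5}\begin{bmatrix}A-\beta\omega I&A-\beta\bar\omega I\end{bmatrix}.
\end{equation}
Its kernel $\mathcal K_\omega$ consists of the vectors $(-Z_\omega q,q)$, where
\begin{equation}
    Z_\omega=(A-\beta\omega I)^{-1}(A-\beta\bar\omega I).
\end{equation}
The eigenvalues of $A$ are real and at least $2\beta$ in magnitude, so $Z_\omega$ exists and is unitary.
The orthogonal projector onto $\mathcal K_\omega$ is therefore
\begin{equation}\label{eq:P}
    P_\omega=\frac12\begin{bmatrix}I&-Z_\omega\\-Z_\omega^\dagger&I\end{bmatrix}.
\end{equation}

\subsection{Recovery of the Inverse}
We now average the upper right block of $P_\omega$ around the unit circle.
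This is a discretized contour integral, a device used for quantum matrix functions in, for example, \cite{Tong}.
Let $M\ge2$ be even, and let $\omega$ run over the $M$-th roots of unity.
On an eigenvector of $A$ with eigenvalue $\lambda$, put $\zeta=\beta/\lambda\in[-1/2,1/2]$.
Then $\omega Z_\omega$ acts as
\begin{equation}
    \frac{\omega-\zeta}{1-\zeta\omega}=(\omega-\zeta)\sum_{k\ge0}\zeta^k\omega^k .
\end{equation}
Averaging keeps only the powers of $\omega$ divisible by $M$, which leaves
\begin{equation}
    \frac{\zeta^{M-1}-\zeta}{1-\zeta^M}=-\zeta+\zeta^{M-1}\frac{1-\zeta^2}{1-\zeta^M}.
\end{equation}
The last fraction lies in $(0,1]$.
Multiplying by $-1/2$, we find
\begin{equation}\label{eq:average}
    \left\|\frac1M\sum_\omega\omega\left(-\frac{Z_\omega}{2}\right)-\frac{A^{-1}}{4\kappa}\right\|\le2^{-M}.
\end{equation}
Thus a single projection, performed with $\omega$ in uniform superposition, applies the inverse.

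\subsection{Quantum Phase Estimation}
Fix $\omega$.
Let $J$ be an isometry from $\mathbb C^{2N}$ into a larger space, and let $V$ be a unitary and $\Pi$ an orthogonal projector on that space.
Suppose that $\Pi VJ$ vanishes on $\mathcal K_\omega$.
Define
\begin{align}
    W&=(2JJ^\dagger-I)\,V^\dagger(I-2\Pi)V,\label{eq:W}\\
    F&=\frac1L\sum_{l=0}^{L-1}J^\dagger W^lJ,\label{eq:F}
\end{align}
where $L$ is a power of two.
We call $F$ a \emph{filter}.
It results from phase estimation of $W$ when the phase register is found to be zero and the state is found in the range of $J$.

If $x\in\mathcal K_\omega$, then $WJx=Jx$.
Both $F$ and $F^\dagger$ therefore fix $x$, and so $F$ maps $\mathcal K_\omega^\perp$ into itself.
Suppose instead that $v=J^\dagger V^\dagger w$ for some $w=\Pi w$, which we call a \emph{witness} for $v$.
With $\phi=V^\dagger w$, we have
\begin{equation}
    W\phi=-(2JJ^\dagger-I)\phi=\phi-2Jv .
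\end{equation}
The sum in (\ref{eq:F}) then telescopes, giving
\begin{equation}\label{eq:gap}
    \|Fv\|=\frac{\|J^\dagger(I-W^L)\phi\|}{2L}\le\frac{\|w\|}{L}.
\end{equation}
This is a form of the effective spectral gap lemma of \cite{LMRSS}.

Note that $\Pi VJ$ need not approximate the matrix (\ref{eq:BE}).
It only has to vanish on the same kernel and admit short witnesses.
The next section exploits this freedom.

\section{The Walk Operator}\label{sec:walk}
We begin by equalizing the rows.
Replace row $j$ of $B_0$ by $\nu_j=\lceil h_j^2/\rho^2\rceil$ copies, each divided by $\sqrt{\nu_j}$.
The result is $B=SB_0$ for an isometry $S$, so $\|B\|\le1$ and $\ker B=\ker B_0$.
Write its rows as $a_1^\dagger,\dots,a_m^\dagger$.
They have norm at most $\rho$, and their total number of nonzero elements is
\begin{equation}\label{eq:nnzB}
    \sum_j\nu_j(d_j+1)\le2\sum_j\left(1+\frac{h_j^2}{\rho^2}\right)d_j=4N_{nz}.
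\end{equation}

Next we draw a \emph{schedule} $u_1,\dots,u_K\in\mathbb C^{2N}$ in two independent stages.
\begin{enumerate}
    \item The strong stage has $\lceil4m\ln(1/\rho)\rceil$ steps. Each uses $u_k=a_j/\rho$, with $j$ chosen independently and uniformly.
    \item The weak stage has $m$ steps. It uses $u_k=a_j$, with $j$ running through a uniformly random permutation of the rows.
\end{enumerate}
Each step is given its own additional basis vector $e_k$.
On $\mathbb C^{2N}\oplus\mathbb C^K$, define
\begin{equation}\label{eq:sweep}
    R_k=I-2\frac{(u_k\oplus e_k)(u_k\oplus e_k)^\dagger}{1+\|u_k\|^2},\quad U=R_K\cdots R_1 .
\end{equation}
We call $U$ a \emph{sweep}, and write $C$ for its submatrix from $\mathbb C^{2N}$ to $\mathbb C^K$.
If $Bx=0$, every $R_k$ fixes $x\oplus0$.
Thus, for every schedule,
\begin{equation}\label{eq:kernel}
    Bx=0\implies Cx=0 .
\end{equation}

It remains to find witnesses.
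Given $z_0=B^\dagger y$, suppose that we choose scalars $c_k$ for which the sequence $z_k=z_{k-1}-c_ku_k$ ends at $z_K=0$.
Define $\xi\in\mathbb C^K$ by
\begin{equation}\label{eq:xi}
    \xi_k=\frac{1+\|u_k\|^2}{2}\,c_k-u_k^\dagger z_{k-1},
\end{equation}
and apply $U$ to $z_0\oplus\xi$.
The component along $e_k$ is untouched before step $k$.
By induction, $R_k$ therefore finds $z_{k-1}$ in the first summand and subtracts exactly $c_k(u_k\oplus e_k)$.
Hence $U(z_0\oplus\xi)=0\oplus w$ for some $w$, and unitarity gives
\begin{equation}\label{eq:absorb}
    C^\dagger w=z_0,\qquad \|w\|^2=\|z_0\|^2+\|\xi\|^2 .
\end{equation}
The $c_k$ belong to the analysis only and are never computed.
We now choose them so that $\xi$ is short.

Consider first the strong stage, and let $G=BB^\dagger/\rho^2$.
We maintain the current vector as $z=B^\dagger\eta/\rho$, starting from $\eta=\rho y$, and follow the quantity
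\begin{equation}
    \Phi=\|z\|^2+\|\eta\|^2=\eta^\dagger(I+G)\eta .
\end{equation}
Its initial value is $\Phi_0=\|B^\dagger y\|^2+\rho^2\|y\|^2$.
Let $g=(I+G)\eta$.
When row $j$ is drawn, we take $c_k=g_j/(1+G_{jj})$ and subtract it from $\eta_j$.
This lowers $\Phi$ by $|g_j|^2/(1+G_{jj})$.
Since $G_{jj}\le1$ and $G$ is positive semidefinite, the expected decrease, conditioned on the earlier steps, is at least
\begin{equation}\label{eq:decrease}
    \frac{\|g\|^2}{2m}\ge\frac{\Phi}{2m}.
\end{equation}
For this choice of $c_k$, (\ref{eq:xi}) reads
\begin{equation}
    \xi_k=\frac{g_j}{2}-(G\eta)_j=\frac{\left((I-G)\eta\right)_j}{2}.
\end{equation}
Its conditional mean square is
\begin{equation}
    \frac{\|(I-G)\eta\|^2}{4m}\le\frac{\|g\|^2}{4m},
\end{equation}
which is at most half of the expected decrease.
Summing over the steps, the strong stage contributes at most $\Phi_0/2$ to $\E\|\xi\|^2$.
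By (\ref{eq:decrease}) and the length of the stage, it ends with $\E\Phi\le\rho^2\Phi_0$.
At that point $z=B^\dagger y'$, where $y'=\eta/\rho$ satisfies
\begin{equation}\label{eq:yprime}
    \E\|y'\|^2\le\Phi_0 .
\end{equation}

In the weak stage we take $c_k=y_j'$ when row $j$ is visited.
Each row is visited once, so $z_K=0$ as required.
Let $\Gamma=BB^\dagger$, and write $i\succ j$ if row $i$ is visited after row $j$.
Then (\ref{eq:xi}) becomes
\begin{equation}\label{eq:weak}
    \xi_k=\frac{1-\Gamma_{jj}}2\,y_j'-\sum_{i\succ j}\Gamma_{ji}y_i' .
\end{equation}
Fix $y'$, and generate the permutation by assigning independent uniform times in $[0,1]$ to the rows.
Given the time of row $j$, the events $i\succ j$ are independent and have a common probability $p$, which is itself uniform on $[0,1]$.
Since $\E p^2=1/3$ and $\E p(1-p)=1/6$,
\begin{equation}\label{eq:variance}
    \E\Big|\sum_{i\succ j}\Gamma_{ji}y_i'\Big|^2
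    =\frac13\Big|\sum_{i\ne j}\Gamma_{ji}y_i'\Big|^2+\frac16\sum_{i\ne j}|\Gamma_{ji}y_i'|^2 .
\end{equation}
Both $\Gamma$ and its diagonal part lie between $0$ and $I$.
Their difference thus has spectral norm at most one, and each of its columns has norm at most one.
The sum of (\ref{eq:variance}) over $j$ is therefore at most $\|y'\|^2/2$.
The first terms in (\ref{eq:weak}) have squared magnitudes summing to at most $\|y'\|^2/4$.
Using $|a+b|^2\le2|a|^2+2|b|^2$ and (\ref{eq:yprime}), the weak stage contributes at most $3\Phi_0/2$ to $\E\|\xi\|^2$.

Adding the two stages in (\ref{eq:absorb}), we find that for every $y$ and every schedule there is a $w$ with $C^\dagger w=B^\dagger y$, and that
\begin{equation}\label{eq:key}
    \E\|w\|^2\le3\|B^\dagger y\|^2+2\rho^2\|y\|^2 .
\end{equation}
This is the central estimate.
Neither the dimension nor the sparsity pattern appears in it.

Call the total number of nonzero elements in $u_1,\dots,u_K$ the \emph{weight} of the schedule.
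By (\ref{eq:nnzB}), its mean is at most $16N_{nz}\ln(e/\rho)$.
We redraw the schedule until
\begin{equation}\label{eq:weight}
    \text{weight}\le32N_{nz}\ln(e/\rho).
\end{equation}
By Markov's inequality, a draw is accepted with probability at least $1/2$.
The conditioning therefore at most doubles the right-hand side of (\ref{eq:key}).

We can now specify the operators in (\ref{eq:W}).
A main register holds $\mathbb C^{2N}\oplus\mathbb C^K$, with the first summand on the labels below $2N$.
Unused labels are left fixed by $U$.
Let $f$ be the qubit of this register with place value $N$, and add one further qubit $s$.
The isometry $J$ stores the two halves of a vector on the labels below $N$, with $s=0$ and $s=1$ respectively.
The unitary $V$ applies a Hadamard gate to $f$, the phase $\omega^{(1-2s)f}$, a Hadamard gate to $s$, and finally $U$.
The projector $\Pi$ selects $s=0$ and labels of at least $2N$.
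Starting from $Jx$, the $s=0$ component just before $U$ is $E_\omega x$.
Hence, apart from zero rows,
\begin{equation}
    \Pi VJ=CE_\omega,
\end{equation}
which vanishes on $\mathcal K_\omega$ by (\ref{eq:kernel}).

Any $v\in\mathcal K_\omega^\perp$ has the form $v=E_\omega^\dagger B_0^\dagger y$.
Since $|\lambda-\beta\omega|\ge|\lambda|/2$ for each eigenvalue $\lambda$ of $A$, (\ref{eq:BE}) gives
\begin{equation}
    \|v\|^2=\tfrac25\|(A-\beta\omega I)y\|^2\ge\tfrac1{10}\|Ay\|^2 .
\end{equation}
We also have $\|B_0^\dagger y\|\le\|Ay\|$ and $\|y\|\le\kappa\|Ay\|$, so that
\begin{equation}\label{eq:ybounds}
    \|B_0^\dagger y\|^2\le10\|v\|^2,\qquad\|y\|^2\le10\kappa^2\|v\|^2 .
\end{equation}
Apply (\ref{eq:key}) to $Sy$, for which $B^\dagger Sy=B_0^\dagger y$.
The resulting $w$ is a witness for $v$.
Including the factor of two for redrawing, and using $\rho\kappa\ge1$,
\begin{equation}
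    \E\|w\|^2\le2\left(30+20\rho^2\kappa^2\right)\|v\|^2\le100\rho^2\kappa^2\|v\|^2 .
\end{equation}
We take $L$ to be the least power of two not below $20\rho\kappa$.
Then (\ref{eq:gap}) gives $\E\|Fv\|^2\le\|v\|^2/4$.

Finally, let $F_1,\dots,F_r$ be filters with independent schedules.
Each fixes $\mathcal K_\omega$ and preserves $\mathcal K_\omega^\perp$.
Conditioning on the earlier filters one at a time, we obtain, for every $\omega$ and every $x$,
\begin{equation}\label{eq:filters}
    \E\left\|(F_r\cdots F_1-P_\omega)x\right\|^2\le4^{-r}\|x\|^2 .
\end{equation}

\section{Considerations for Practical Implementation}\label{sec:practical}
Three components must still be expressed in gates: the sweep, the dependence on $\omega$, and the product of filters.
Throughout, we take $r=\lceil\log(2/\epsilon)\rceil$ and let $M$ be the least power of two not below $r$.
Both are $\Oh(N)$.

A \emph{two-level operator} is a unitary that acts nontrivially only on the span of two computational basis states.
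If $u_k$ has $t$ nonzero elements, then $t$ two-level (Givens) rotations carry $u_k\oplus e_k$ to a multiple of $e_k$.
The reflection $R_k$ consists of these rotations, a sign change on $e_k$, and the inverse rotations.
By (\ref{eq:weight}), a sweep is thus a product of $\Oh(N_{nz}\ln(e/\rho))$ two-level operators.
By (\ref{eq:rhorange}) and (\ref{eq:weight}), the main register has $\Theta(\log N)$ qubits.

Appendix \ref{app:twolevel} implements any product of $T$ two-level operators on such a register exactly, with $\Oh(Q)$ qubits and $\Oh(N+T\log N/\log Q)$ gates.
Since $N_{nz}\ge N$, a sweep therefore costs
\begin{equation}\label{eq:sweepcost}
    \Oh\left(N_{nz}\ln(e/\rho)\frac{\log N}{\log Q}\right)
\end{equation}
gates.

The value $\omega=e^{2\pi il/M}$ is represented by the state $\ket{l}$ of an angle register of $\log M$ qubits.
The phase in $V$ is a product of one controlled phase for each bit of $l$.
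The sweep does not depend on $\omega$, so one copy of it serves all $M$ values.
To control $W$, it is enough to control the two reflections $2JJ^\dagger-I$ and $I-2\Pi$, which only test $s$ and the leading bits of the main register.
All of these operations cost $\Oh(\log N)$ gates.

A filter uses a phase register of $\log L$ qubits.
We apply Hadamard gates to it, then $W^l$ controlled on its value $l$, and then Hadamard gates again.
This takes $L-1$ controlled applications of $W$.
To multiply the filters without measurements, we use a counter of $\lceil\log(r+1)\rceil$ qubits, as in \cite{LW}.
After each filter, the counter is incremented unless the phase register is zero and the main label is below $N$.
It cannot wrap around, so the component in which it ends at zero has undergone exactly $F_r\cdots F_1$.
Each test and increment costs $\Oh(\log L+\log^2N)$ gates.

The total is dominated by the $2r(L-1)$ sweeps and inverse sweeps.
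Multiplying (\ref{eq:sweepcost}) by $rL=\Oh(\rho\kappa\log(1/\epsilon))$ gives the gate count (\ref{eq:main}).
The registers occupy $\Oh(Q+\log\kappa)$ qubits.

Only $r$ distinct sweeps occur.
Each is generated from the rows of $A$ in an expected $\Oh(N_{nz}\ln(e/\rho)\log N)$ classical operations, counting real arithmetic and square roots at unit cost.
No matrix is factored and no equation is solved classically.

\section{Treatment of Arbitrary Matrix Equations}\label{sec:arbitrary}
We have assumed that
\begin{enumerate}
    \item $A$ is scaled as in (\ref{eq:scale}),
    \item $N$ is a power of two, and
    \item $A$ is Hermitian.
\end{enumerate}
None of these assumptions affects the asymptotic cost.

Let $A_0$ be invertible, with singular values known to lie in $[\sigma_-,\sigma_+]$.
Put $\mu=\min(\sigma_+,\|A_0\|_F)$, $A=A_0/\mu$, and $\kappa=\mu/\sigma_-$.
Then (\ref{eq:scale}) holds, and the target block is $\sigma_-A_0^{-1}/4$.
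The product $\rho\kappa$ does not depend on $\mu$, so a loose value of $\sigma_+$ affects only the logarithm in $\kappa_*$.

If $N$ is not a power of two, we append a diagonal block $\rho I$ to reach the next one.
This leaves $\rho$ unchanged, preserves (\ref{eq:scale}) because $1/\kappa\le\rho\le1$, and at most doubles $N$ and $N_{nz}$.

If $A$ is not Hermitian, we use the usual expansion \cite{HHL}
\begin{equation}
    H=\begin{bmatrix}0&A\\A^\dagger&0\end{bmatrix},\qquad
    H^{-1}\begin{bmatrix}b\\0\end{bmatrix}=\begin{bmatrix}0\\A^{-1}b\end{bmatrix}.
\end{equation}
The rows of $H$ have the norms and element counts of the rows and columns of $A$.
Thus $\rho$ and $\kappa$ are unchanged, while $N$ and $N_{nz}$ double.
The added qubit is treated as an ancilla and is flipped at the end.

\section{Summary}\label{sec:summary}
Algorithm \ref{alg:solver} lists the complete procedure for a matrix prepared as in section \ref{sec:arbitrary}.
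The input $\ket{b}$ occupies the low $\log N$ qubits of the main register, and all other qubits start at zero.

\begin{algorithm}
\caption{Application of $A^{-1}/(4\kappa)$}\label{alg:solver}
\begin{algorithmic}[1]
    \State Form the matrix $B$ of section \ref{sec:walk}
    \State Flip $s$, and apply Hadamard gates to the angle register
    \For{$i=1\dots r$}
        \State Draw schedules until one satisfies (\ref{eq:weight})
        \State Build $U$ from (\ref{eq:sweep}) and $W$ from (\ref{eq:W})
        \State Apply the filter $F_i$, and update the counter
    \EndFor
    \State Apply the phase $\omega$ to the angle register
    \State Apply Hadamard gates to the angle register
\end{algorithmic}
\end{algorithm}

The input enters with $s=1$, and the output is selected with $s=0$.
The block of the circuit is therefore
\begin{equation}
    X=\frac1M\sum_\omega\omega\begin{bmatrix}I&0\end{bmatrix}F_r\cdots F_1\begin{bmatrix}0\\I\end{bmatrix},
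\end{equation}
where the filters depend on $\omega$.
If their product is replaced by $P_\omega$, this becomes the average in (\ref{eq:average}).
By (\ref{eq:filters}) and the triangle inequality for the root-mean-square norm, every unit vector $b$ satisfies
\begin{equation}
    \left(\E\left\|Xb-\frac{A^{-1}b}{4\kappa}\right\|^2\right)^{1/2}\le2^{-r}+2^{-M}\le\epsilon .
\end{equation}
This is (\ref{eq:guarantee}), and the proof of the main result is complete.

With $\Delta=X-A^{-1}/(4\kappa)$, the guarantee says that $\|\E\Delta^\dagger\Delta\|\le\epsilon^2$.
It thus also covers inputs entangled with other registers, provided that they are independent of the schedules.
Taking the trace gives
\begin{equation}\label{eq:frob}
    \E\|\Delta\|_F^2\le N\epsilon^2 .
\end{equation}
Running the procedure at precision $\epsilon/(10\sqrt N)$ consequently gives $\|\Delta\|\le\epsilon$ with probability at least $0.99$.

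\section{Results}\label{sec:results}
The results of this section are analytical, and no simulations or hardware runs are reported.
We prove the lower bound, remove the randomness, and then consider preconditioners.

\subsection{A Matching Lower Bound}\label{ssec:lower}
We use a counting argument, as is done for matrix encodings in \cite{ZY}.
Fix $0<\gamma<1$, and let $N$ and $d\le N^{1-\gamma}$ be powers of two, with $N$ large.
Put $q=N/(2d)$ and $t=Nd/2$.

Consider sparsity patterns formed by a $d\times d$ array of $q\times q$ permutation matrices.
There are $(q!)^{d^2}\ge(q/e)^t$ of them.
Each is described by a word of length $t$ over $q$ letters, which lists the nonzero position in each row of each permutation matrix.
At most $2^tq^{t/2}$ words differ from a given word in fewer than $t/2$ places.
A greedy selection therefore yields at least
\begin{equation}\label{eq:family}
    \left(\frac{\sqrt q}{2e}\right)^t=2^{\Omega(t\log N)}
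\end{equation}
patterns, any two of which differ in at least $t/2$ letters, and hence in at least $t$ matrix positions.

Each pattern is a $d$-regular bipartite graph.
For $d\ge2$, the edges of such a graph can be signed so that its adjacency matrix has norm at most $2\sqrt{d-1}$ \cite{MSS1}.
For $d=1$ the norm is one.
Let $Y$ be the signed pattern divided by $2\sqrt d$, so that $\|Y\|\le1$, and set
\begin{equation}
    A=\frac12\begin{bmatrix}I&-Y\\0&I\end{bmatrix},\qquad
    A^{-1}=2\begin{bmatrix}I&Y\\0&I\end{bmatrix}.
\end{equation}
These matrices satisfy (\ref{eq:scale}) with $\kappa=4$, and have $N_{nz}=N+t\le3t$.
Two members of the family have $\|Y-Y'\|_F^2\ge t/(4d)=N/8$.
Their targets $A^{-1}/16$ are thus more than $\sqrt N/25$ apart in Frobenius norm.

Suppose that every member admits a random circuit of at most $n_g$ gates satisfying (\ref{eq:guarantee}) with $\epsilon=1/100$.
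By (\ref{eq:frob}), some outcome has a block within $\sqrt N/100$ of the target.
Round each of its single-qubit gates to a fixed $1/(100n_g)$-net of $\mathrm U(2)$, which can be taken to have $\Oh(n_g^4)$ elements.
The block moves by at most $1/100$ in spectral norm, and so stays within $\sqrt N/50$ of the target in Frobenius norm.
Different members therefore have different rounded circuits.

A circuit touches at most $2n_g$ ancillas, and the rest do not affect its block.
Up to relabeling ancillas, there are thus $(N+n_g)^{\Oh(n_g)}$ rounded circuits.
Comparing with (\ref{eq:family}), either $n_g>N^2$ or $n_g\log N=\Omega(t\log N)$.
We conclude the following.

\emph{For these $N$ and $d$, some matrix with $\kappa=4$ and $N_{nz}=\Theta(Nd)$ requires $\Omega(N_{nz})$ gates to meet (\ref{eq:guarantee}) with $\epsilon=1/100$, however many ancillas are allowed.}

The implied constant depends only on $\gamma$.
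Together with (\ref{eq:main}), this fixes the worst-case complexity of well-conditioned inversion at $\Theta(N_{nz})$, for densities from $N_{nz}=\Theta(N)$ to $\Theta(N^{2-\gamma})$.

\subsection{Fixed Circuits and Normalized Solutions}\label{ssec:fixed}
We use the following result \cite[Theorem 3]{OZ}, which its authors credit to a suggestion of Kashin and which rests on the paving theorem of \cite{MSS2}.
There is an absolute constant $c_0$ such that the rows and columns of any Hermitian matrix $\Gamma$ can be permuted simultaneously to give a strictly triangular part of norm at most $c_0\|\Gamma\|$.
In an arbitrary order, recursive halving gives the bound $\lceil\log m\rceil\|\Gamma\|$ for an $m\times m$ matrix.

Let $B$ now be any matrix with $\|B\|\le1$.
Fix an order of its rows, and take $\Lambda\ge1$ such that $\Lambda^2$ bounds the norm of the strictly triangular part of $BB^\dagger$.
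Use only the weak stage, in this order, with $u_k=a_j/\Lambda$.
Equations (\ref{eq:kernel}) and (\ref{eq:absorb}) still hold, and (\ref{eq:weak}) applies with $\Gamma=BB^\dagger/\Lambda^2$ and $y'=\Lambda y$.
It gives $\|\xi\|\le\frac32\Lambda\|y\|$.
Hence every $y$ has a $w$ with
\begin{equation}\label{eq:detkey}
    C^\dagger w=B^\dagger y,\qquad\|w\|\le2\Lambda\|y\| .
\end{equation}

First take $B=B_0$, and let $L$ be the least power of two not below $13\Lambda\kappa$.
By (\ref{eq:gap}), (\ref{eq:ybounds}), and (\ref{eq:detkey}), we have $\|Fv\|\le\|v\|/2$ for all $v\in\mathcal K_\omega^\perp$.
The argument of section \ref{sec:summary} then holds in spectral norm, with $\Oh(\Lambda\kappa\log(1/\epsilon))$ sweeps of weight $\Oh(N_{nz})$.

Next take $B=[\,A\;\;{-I}\,]/\sqrt2$.
By (\ref{eq:kernel}), $C=DB$ for some $N\times N$ matrix $D$.
Since $B^\dagger$ is injective, (\ref{eq:detkey}) gives $D^\dagger w=y$, so $D$ is invertible and $\|D^{-1}\|\le2\Lambda$.
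Define
\begin{equation}
    \tilde A=\frac1{\sqrt2}\begin{bmatrix}D/\sqrt2&0\\0&I\end{bmatrix}\begin{bmatrix}A&-I\\0&I\end{bmatrix}.
\end{equation}
Its upper half is $C/\sqrt2$, and its lower half is $[\,0\;\;I\,]/\sqrt2$.
It is therefore the exact block of a circuit which applies a Hadamard gate to an ancilla, applies $U$ when that ancilla is zero, and then moves the two desired groups of outputs into place.
The last step permutes the basis states of the ancilla and the two leading qubits of the main register.
Moreover,
\begin{equation}
    \|\tilde A^{-1}\|=\Oh(\Lambda\kappa),\qquad
    \tilde A^{-1}\begin{bmatrix}0\\b\end{bmatrix}=\sqrt2\begin{bmatrix}A^{-1}b\\b\end{bmatrix}.
\end{equation}
Since $\|A^{-1}b\|\ge\|b\|$, the upper half carries at least half of the squared norm.

As in \cite{BHK}, we pass the enlarged system to the solver of \cite{Costa}.
Given a circuit with block $\tilde A$, a bound $\tilde\kappa\ge\|\tilde A^{-1}\|$, and a circuit preparing the right-hand side, that solver produces the normalized solution to error $\epsilon$ with constant success probability.
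It makes $\Oh(\tilde\kappa\log(1/\epsilon))$ controlled calls to these circuits and their inverses.
The rotations and reflections between calls cost $\Oh(\log N)$ gates per call here.
Selecting the upper half changes the error and the success probability by constant factors only.
With $\Lambda^2=\max(1,c_0)$, we obtain the following.

\emph{For every $A$ satisfying (\ref{eq:scale}), and $\epsilon$ and $Q$ as before, there is a fixed circuit with}
\begin{equation}
    \Oh\left(\kappa N_{nz}\frac{\log N}{\log Q}\log\frac1\epsilon\right)
\end{equation}
\emph{gates and $\|X-A^{-1}/(4\kappa)\|\le\epsilon$.
The same number of gates, together with $\Oh(\kappa\log(1/\epsilon))$ controlled calls to a circuit preparing $\ket{b}$ and to its inverse, produces the normalized solution to error $\epsilon$ with success probability at least $1/2$.}

We make no claim about the classical cost of finding the row order.
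If the rows are simply used as given, both statements hold with $\kappa\sqrt{\log N}$ in place of $\kappa$ in the counts, and no search is needed.

\subsection{Preconditioner Application}
The main application in \cite{PO} is the inversion of a well-conditioned preconditioner with $N_{nz}=\Oh(N)$, at a stated cost of $\Oh(N\log N)$ gates on $\Oh(\log N)$ qubits.
At constant precision, (\ref{eq:main}) gives $\Oh(N\log N/\log\log N)$ gates with the same order of qubits, and $\Oh(N)$ gates with $\Oh(N^\delta)$ qubits.
Both bounds remain valid if a few rows or columns are dense.
The circuit is generated in expected time $\Oh(N\log N)$.

The parameter $\kappa_*$ matters when the interaction range is wider.
Suppose that every row and column has $d\ge2$ nonzero elements, all positive and of comparable size.
The spectral norm is then comparable to a row sum, and scaling by it gives $\rho=\Theta(d^{-1/2})$.
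With $Q=N^\delta$, the gate count is
\begin{equation}
    \Oh\left(\kappa N\sqrt d\,\log d\,\log(1/\epsilon)\right).
\end{equation}
A solver making order $\kappa\log(1/\epsilon)$ calls to a circuit of order $Nd$ gates costs a factor of $\sqrt d/\log d$ more, even when that circuit encodes $A$ with ideal normalization.

\section{Conclusion}
A randomly ordered product of row reflections fixes the kernel of a sparse matrix exactly and admits short witnesses for all other directions.
Used as a walk operator, it applies the inverse of any matrix with $\Oh(\kappa_*N_{nz}\log(1/\epsilon))$ gates on $\Oh(N^\delta+\log\kappa)$ qubits, where $\kappa_*\le\kappa$.
For well-conditioned sparse systems at fixed precision, this count is optimal.

We have not shown optimality in $\kappa$ or $\epsilon$, or for circuits with $N^{o(1)}$ qubits.
Depth and the cost of synthesizing rotations from a finite gate set have not been optimized.
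We also claim no speedup when the right-hand side is known classically, since iterative methods then solve a well-conditioned system to fixed precision in $\Oh(N_{nz})$ operations.
Our result is that the same linear count suffices when the right-hand side is an unknown quantum state, with far fewer than $N$ qubits.

\appendices

\section{Two-Level Operators}\label{app:twolevel}
Here we implement a product of $T$ two-level operators on $n=\Theta(\log N)$ qubits, for $\log N\le Q\le N$.
The two devices used, batching and digitwise unary encoding, are adapted from sparse state preparation \cite{Mao,LiLuo}.
We may assume $n\ge16$.

A single two-level operator on $k$ qubits, with or without an extra control, costs $\Oh(k)$ gates and $\Oh(k)$ work qubits.
To see this, choose a position where its two basis strings differ, and apply CNOTs from it to all other such positions.
The strings now differ in one bit.
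The operator has become a multiply controlled single-qubit gate, which a Toffoli ladder implements \cite{Nielsen}.
The CNOTs are then undone.

Suppose first that $Q\le n^2$.
Divide the product into consecutive batches of $t=\lfloor\frac14\log n\rfloor$ operators.
A batch involves at most $2t$ basis strings.
Group together the qubit positions at which all of these strings show the same pattern of values.
There are at most $2^{2t}\le\sqrt n$ groups.
Choose one representative in each group, and apply a CNOT from it to every other member.
All strings of the batch are now zero outside the representatives.
Compute a flag indicating that all non-representative qubits are zero.
Each operator of the batch has become a two-level operator on at most $\sqrt n$ qubits, controlled by this flag.
Apply these in order, and then undo the flag and the CNOTs.
A batch costs $\Oh(n+t\sqrt n)=\Oh(n)$ gates and $\Oh(n)$ qubits.
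The total is $\Oh(n+Tn/\log n)$ gates, which suffices because $\log Q\le2\log n$.

Suppose now that $Q>n^2$.
Divide the register into $k=\lceil n/\ell\rceil$ digits of at most $\ell=\lfloor\frac12\log Q\rfloor$ bits.
Represent each digit by a string of length $2^\ell$ with a single one.
This takes one multiply controlled NOT for each possible digit value, followed by CNOTs that erase the binary digit.
The conversion uses $\Oh(n\sqrt Q)=\Oh(Q)$ gates and qubits.
Every basis state is now a codeword with exactly $k$ ones.

For an operator acting on two codewords, consider the at most $2k$ positions where either has a one.
Apply the corresponding two-level operator to these qubits alone.
Any codeword that agrees with one of the two on these positions contains all $k$ of its ones, and so equals it.
No other codeword is therefore affected.
After all $T$ operators, the conversion is undone.
The total is $\Oh(Q+Tk)=\Oh(N+T\log N/\log Q)$ gates.

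In both cases the implementation is exact, the work qubits return to zero, and the gate list can be written in $\Oh(N+T\log N)$ classical operations.

\begin{thebibliography}{99}
\bibitem{HHL} A. W. Harrow, A. Hassidim, and S. Lloyd, ``Quantum algorithm for linear systems of equations,'' \emph{Phys. Rev. Lett.}, vol. 103, 150502, 2009.
\bibitem{PO} C. D. Phillips and V. I. Okhmatovski, ``A quantum computer amenable sparse matrix equation solver,'' arXiv:2112.02600.
\bibitem{Costa} P. C. S. Costa, D. An, Y. R. Sanders, Y. Su, R. Babbush, and D. W. Berry, ``Optimal scaling quantum linear-systems solver via discrete adiabatic theorem,'' \emph{PRX Quantum}, vol. 3, 040303, 2022.
\bibitem{BHK} C. Bravo-Prieto, A. W. Harrow, and R. Kothari, ``An optimal quantum linear systems algorithm,'' arXiv:2609.35660.
\bibitem{BRSL1} D. W. Berry, A. Rawat, S. Simon, and G. H. Low, ``Root-sparsity scaling for Hamiltonian simulation, differential equations and linear-system solvers,'' arXiv:2610.02939.
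\bibitem{Patel} D. Patel, ``Optimal joint lower bound for sparse quantum linear system solvers,'' arXiv:2609.22445.
\bibitem{ZY} X.-M. Zhang and X. Yuan, ``Circuit complexity of quantum access models for encoding classical data,'' arXiv:2311.11365.
\bibitem{LiT} T. Li, F. Ou, X. Wang, P. Yao, P. Yuan, and S. Zhang, ``Optimal T counts under sparsity: from QROM to state preparation and block encoding,'' arXiv:2607.28260.
\bibitem{Yang} C. Yang, Z. Li, H. Yao, Z. Fan, G. Zhang, and J. Liu, ``Dictionary-based block encoding of sparse matrices with low subnormalization and circuit depth,'' arXiv:2405.18007.
\bibitem{SX} C. Shao and H. Xiang, ``Randomized row and column iterative methods with a quantum computer,'' arXiv:1905.11686.
\bibitem{Nghiem} N. A. Nghiem, T. K. Do, and T. V. Phan, ``Quantum Kaczmarz algorithm for solving linear algebraic equations,'' arXiv:2601.01342.
\bibitem{Shao} C. Shao, ``A deterministic Kaczmarz algorithm for solving linear systems,'' arXiv:2105.07736.
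\bibitem{LS} Y. T. Lee and A. Sidford, ``Efficient accelerated coordinate descent methods and faster algorithms for solving linear systems,'' in \emph{Proc. FOCS}, 2013, arXiv:1305.1922.
\bibitem{LL} D. Leventhal and A. S. Lewis, ``Randomized methods for linear constraints: convergence rates and conditioning,'' \emph{Math. Oper. Res.}, vol. 35, pp. 641--654, 2010.
\bibitem{OZ} P. Oswald and W. Zhou, ``Random reordering in SOR-type methods,'' \emph{Numer. Math.}, vol. 135, 2017, arXiv:1510.04727.
\bibitem{LT} L. Lin and Y. Tong, ``Optimal polynomial based quantum eigenstate filtering with application to solving quantum linear systems,'' \emph{Quantum}, vol. 4, 361, 2020.
\bibitem{Dalzell} A. M. Dalzell, ``A shortcut to an optimal quantum linear system solver,'' arXiv:2406.12086.
\bibitem{Liu} D. Liu, S. Zhu, W. A. de Jong, D. Fang, D. Williams-Young, and C. Yang, ``$T$-efficient unitary synthesis via block-sparse Hamiltonian simulation,'' arXiv:2610.18589.
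\bibitem{BRSL2} D. W. Berry, A. S. Rawat, S. Simon, and G. H. Low, ``Unitary synthesis with optimal T and total gate counts,'' arXiv:2612.50206.
\bibitem{NSY} B. Nehoran, J. Slote, and H. Yuen, ``All unitaries have constant depth quantum circuits,'' arXiv:2609.40351.
\bibitem{Tong} Y. Tong, D. An, N. Wiebe, and L. Lin, ``Fast inversion, preconditioned quantum linear system solvers, and fast evaluation of matrix functions,'' arXiv:2008.13295.
\bibitem{LMRSS} T. Lee, R. Mittal, B. W. Reichardt, R. \v{S}palek, and M. Szegedy, ``Quantum query complexity of state conversion,'' in \emph{Proc. FOCS}, 2011.
\bibitem{LW} G. H. Low and N. Wiebe, ``Hamiltonian simulation in the interaction picture,'' arXiv:1805.00675.
\bibitem{MSS1} A. W. Marcus, D. A. Spielman, and N. Srivastava, ``Interlacing families I: Bipartite Ramanujan graphs of all degrees,'' \emph{Ann. of Math.}, vol. 182, pp. 307--325, 2015.
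\bibitem{MSS2} A. W. Marcus, D. A. Spielman, and N. Srivastava, ``Interlacing families II: Mixed characteristic polynomials and the Kadison--Singer problem,'' \emph{Ann. of Math.}, vol. 182, pp. 327--350, 2015.
\bibitem{Mao} R. Mao, G. Tian, and X. Sun, ``Toward optimal circuit size for sparse quantum state preparation,'' \emph{Phys. Rev. A}, vol. 110, 032439, 2024.
\bibitem{LiLuo} L. Li and J. Luo, ``Nearly optimal circuit size for sparse quantum state preparation,'' in \emph{Proc. ICALP}, 2025.
\bibitem{Nielsen} M. A. Nielsen and I. L. Chuang, \emph{Quantum Computation and Quantum Information}. Cambridge University Press, 2000.
\end{thebibliography}

\end{document}
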